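\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short proof of the cyclic ordering theorem for split matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several open problems on matroids ask whether single basis exchanges can be arranged into long sequences. One of them asks for a cyclic ordering of a rank-$r$ matroid in which every $r$ consecutive elements form a basis. B\'erczi, J\'anosik and M\'atrav\"olgyi proved that, given a partition of a split matroid into $k$ bases, there is such an ordering in which these bases are consecutive intervals. We give a short, self-contained proof of their theorem. The bases are ordered one position at a time, subject to a single invariant: one of $k$ exchange graphs stays connected. The argument never revisits an earlier position, and it includes the case $k=2$, which previously needed a separate theorem. It finds the ordering with $O(kr^3)$ independence oracle calls.
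\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $M=(S,\cB)$ be a matroid of rank $r$ with ground set $S$ and family of bases $\cB$. By the {\it basis exchange axiom}, any basis can be turned into any other by replacing one element at a time. Much less is known when several such transformations have to be carried out in step with each other.

Cyclic orderings are a basic instance of this difficulty. By a {\it cyclic ordering} of $M$ we mean an arrangement of $S$ around a circle in which every $r$ consecutive elements form a basis. The following problem is due to Gabow~\cite{gabow}; see also Wiedemann~\cite{wiedemann} and Cordovil and Moreira~\cite{cordovil}.

\begin{conj}[Gabow]\label{conj:gabow}
If $S$ is the disjoint union of two bases, then $M$ has a cyclic ordering in which both of them are intervals.
\end{conj}

The known cases include graphic~\cite{wiedemann,kum,cordovil}, sparse paving~\cite{bonin}, split~\cite{bs} and regular matroids~\cite{bms}. For ground sets of arbitrary size, Kajitani, Ueno and Miyano~\cite{kum} suggested that the only obstacle is a subset that is too dense.

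\begin{conj}[Kajitani, Ueno and Miyano]\label{conj:kum}
A matroid $M$ with rank function $r_M$ has a cyclic ordering exactly when $r\cdot|X|\le |S|\cdot r_M(X)$ for all $X\subseteq S$.
\end{conj}

This was proved by van den Heuvel and Thomass\'e~\cite{ht} when $r$ and $|S|$ are coprime, and by McGuinness~\cite{mcguinness} for paving matroids. The density condition holds whenever $S$ can be partitioned into bases. For this case, B\'erczi, J\'anosik and M\'atrav\"olgyi~\cite{bjm} proposed an extension of Conjecture~\ref{conj:gabow}.

\begin{conj}[B\'erczi, J\'anosik and M\'atrav\"olgyi]\label{conj:bjm}
If $S$ is the disjoint union of $k$ bases, then $M$ has a cyclic ordering in which all of them are intervals.
\end{conj}

They confirmed it for split matroids, a generalization of paving matroids due to Joswig and Schr\"oter~\cite{js}. Our aim is to give a short proof of their result in its full form, which prescribes the order of the intervals and includes an algorithm.

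\begin{thm}[B\'erczi, J\'anosik and M\'atrav\"olgyi]\label{thm:main}
Let $M$ be a split matroid whose ground set is partitioned into bases $B_1,\dots,B_k$. Then $M$ has a cyclic ordering in which $B_1,\dots,B_k$ are intervals, appearing in this order. Such an ordering can be found with polynomially many independence oracle calls.
\end{thm}

The only earlier proof we know of is the one in~\cite{bjm}. It relies on a theorem of B\'erczi and Schwarcz~\cite{bs} for $k=2$. For $k\ge3$, it fills the positions of all the bases in parallel until it reaches a dead end. It then describes the dead end in terms of $2k$ hyperedges, and escapes by a backward induction over the filled positions, with four cases of two subcases each.

We avoid dead ends, so we never have to describe one. A partial ordering determines $k$ bipartite exchange graphs. We show that if one of them is connected, then the next position can be filled (Claim~\ref{cl:valid}), and that changing at most one of the newly chosen elements leaves one of the graphs connected again (Claim~\ref{cl:keep}). We also record each tight hyperedge by its symmetric difference with the current basis. Entering and leaving elements then play the same role, and one argument handles both.

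\begin{rem}
The reduction to elementary split matroids and the construction in phases by valid choices are taken from~\cite{bjm}, which builds on~\cite{bs}. Both papers also use pairs of tight hyperedges that divide the unordered elements between them, and both swap an ordered element with an unordered one. Our contribution is the connectivity invariant and the symmetric argument that maintains it. The facts we need about tight sets are proved below.
\end{rem}

Section~\ref{sec:prelim} contains the definitions and two lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. In Section~\ref{sec:remarks}, we give an example and extend the theorem to several matroids.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{General notation.} We write $[k]$ for $\{1,\dots,k\}$, and $X-Y$ and $X\sd Y$ for the difference and the symmetric difference of two sets. Adding and removing a single element are written as $X+y$ and $X-y$. A set {\it meets} another if their intersection is nonempty. Our matroid terminology follows~\cite{oxley}.

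\paragraph{Split matroids.} Let $|S|\ge r$, and let $\cH$ be a family of subsets of $S$, called {\it hyperedges}. Suppose that each $H\in\cH$ has a nonnegative integer value $r_H$ with $|S-H|+r_H\ge r$, and that
\begin{equation}\label{eq:H}
|H\cap H'|\le r_H+r_{H'}-r\quad\text{for distinct $H,H'\in\cH$.}
\end{equation}
The $r$-element sets $X\subseteq S$ with $|X\cap H|\le r_H$ for all $H\in\cH$ are the bases of a matroid, called an {\it elementary split matroid}~\cite{bksyy}. Uniform matroids arise from $\cH=\emptyset$. As in~\cite{bjm}, a {\it split matroid} is a direct sum of one elementary split matroid and any number of uniform matroids.

An $r$-element set $X$ is {\it $H$-tight} if $|X\cap H|=r_H$. The {\it blocks} of a basis $R$ are the sets $R\sd H$, where $H$ runs over the hyperedges for which $R$ is $H$-tight. Parts~\ref{it:tight} and~\ref{it:disj} of the next lemma restate the lemma on tight sets used in~\cite{bs,bjm}. Bai and Zhang~\cite[proof of Lemma~5]{bz} group the forbidden exchanges in a similar way to parts~\ref{it:disj} and~\ref{it:exch}.

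\begin{lem}\label{lem:blocks}
Let $R$ be a basis of an elementary split matroid of rank $r$, and let $X$ be an $r$-element set.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If $X$ is $H$-tight for some hyperedge $H$, then $X$ is a basis.\label{it:tight}
\item The blocks of $R$ are pairwise disjoint.\label{it:disj}
\item For $x\in R$ and $y\notin R$, the set $R\sd\{x,y\}$ is a basis if and only if no block of $R$ contains both $x$ and $y$.\label{it:exch}
\item If a block $D$ of $R$ contains exactly half of the elements of $R\sd X$, then $X$ is a basis and $D\sd(R\sd X)$ is a block of $X$.\label{it:half}
\end{enumerate}
\end{lem}
\begin{proof}
For distinct hyperedges $H$ and $H'$, condition~\eqref{eq:H} gives
\[
|X\cap H|+|X\cap H'|=|X\cap(H\cup H')|+|X\cap H\cap H'|\le r+|H\cap H'|\le r_H+r_{H'}.
\]
This implies~\ref{it:tight}. If $R$ is tight for both $H$ and $H'$, then equality holds for $X=R$. Hence $H\cap H'\subseteq R\subseteq H\cup H'$, which says that $R\sd H$ and $R\sd H'$ are disjoint. This is~\ref{it:disj}.

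A block $D=R\sd H$ agrees with $H$ outside $R$ and with the complement of $H$ inside $R$. Therefore
\begin{equation}\label{eq:count}
|X\cap H|-r_H=|(X-R)\cap D|-|(R-X)-D|=|D\cap(R\sd X)|-\tfrac12|R\sd X|.
\end{equation}
The set $R\sd\{x,y\}$ can exceed the bound on $H$ only if $R$ is $H$-tight, so~\ref{it:exch} follows from~\eqref{eq:count}. In~\ref{it:half}, the set $X$ is $H$-tight by~\eqref{eq:count}. Thus it is a basis, and $X\sd H=D\sd(R\sd X)$ is one of its blocks.
\end{proof}

From now on, we use the disjointness of blocks without reference.

\paragraph{Exchange graphs.} For distinct bases $R$ and $B$ of a matroid, let $G(R,B)$ be the bipartite graph with classes $R-B$ and $B-R$ in which $x$ and $y$ are adjacent if $R\sd\{x,y\}$ is a basis. This graph has no isolated vertex. Indeed, each $x\in R-B$ has a neighbor by the exchange axiom, and each $y\in B-R$ has one because the unique circuit in $R+y$ is not contained in $B$.

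\begin{lem}\label{lem:graph}
In an elementary split matroid, $G(R,B)$ is disconnected if and only if $R\sd B$ is covered by two distinct blocks of $R$, each of which meets both $R-B$ and $B-R$.
\end{lem}
\begin{proof}
If $D$ and $E$ are two such blocks, then every edge joins $D$ to $E$ by Lemma~\ref{lem:blocks}\ref{it:exch}. So no edge leaves $(D\cap(R-B))\cup(E\cap(B-R))$, which is a nonempty proper subset of the vertices.

Conversely, let the graph be disconnected. Take partitions $R-B=X_1\cup X_2$ and $B-R=Y_1\cup Y_2$ such that $X_1\cup Y_1$ is a component. All four parts are nonempty, since no vertex is isolated. By Lemma~\ref{lem:blocks}\ref{it:exch}, any $x\in X_1$ and $y\in Y_2$ share a block, so $X_1\cup Y_2$ lies in a single block. The same holds for $X_2\cup Y_1$. These two blocks are distinct because the graph has an edge.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
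\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge2$ and $r\ge1$. The indices of the bases are taken modulo $k$. We need to order each $B_i$ so that, for all $i\in[k]$ and $j\in[r]$,
\begin{equation}\label{eq:star}
\text{the last $r-j$ elements of $B_i$ and the first $j$ elements of $B_{i+1}$ form a basis.}\tag{$\star$}
\end{equation}
In a uniform matroid, any orderings will do. Orderings for the summands of a direct sum can be combined by listing each $B_i$ summand by summand, with the summands always in the same order: a set as in~\eqref{eq:star} then intersects every summand in a set of the same form. Hence we may assume that $M$ is an elementary split matroid.

\begin{cl}\label{cl:start}
If $G(B_i,B_{i+1})$ is disconnected for every $i\in[k]$, then $M$ is the direct sum of two uniform matroids.
\end{cl}
\begin{proof}
Let $B_i\sd H_i$ and $B_i\sd H'_i$ be the blocks of $B_i$ given by Lemma~\ref{lem:graph}. Every element of $B_i\cup B_{i+1}$ lies in exactly one of them, and hence in exactly one of $H_i$ and $H'_i$. As $B_i$ is tight for both hyperedges, their values add up to $r$, so the basis $B_{i+1}$ is tight for both as well. Thus $B_{i+1}\sd H_i$ and $B_{i+1}\sd H'_i$ are blocks of $B_{i+1}$. They cover $B_{i+1}$, so no other block of $B_{i+1}$ meets it. Therefore $\{H_{i+1},H'_{i+1}\}=\{H_i,H'_i\}$.

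It follows that $H_1$ and $H'_1$ partition $S$. Since their values add up to $r$, every basis is tight for both. Conversely, every such set is a basis by Lemma~\ref{lem:blocks}\ref{it:tight}.
\end{proof}

So we may also assume that some $G(B_i,B_{i+1})$ is connected. We fill the positions in $r$ phases. After $j<r$ phases, let $C_i$ be the set of the $r-j$ elements of $B_i$ that have no position yet, and put
\[
R_i\coloneqq C_i\cup(B_{i+1}-C_{i+1}).
\]
This is the set in~\eqref{eq:star}, and we will make sure that it is a basis. The graph $G_i\coloneqq G(R_i,B_{i+1})$ has classes $C_i$ and $C_{i+1}$. For $k=2$, we regard $G_1$ and $G_2$ as two separate graphs on the same vertex set.

A choice $(x_1,\dots,x_k)\in C_1\times\dots\times C_k$ for the next position is {\it valid} if $x_ix_{i+1}$ is an edge of $G_i$ for every $i\in[k]$, that is, if all the new sets $R_i-x_i+x_{i+1}$ are bases. We maintain the invariant that
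\begin{center}
{\it at least one of $G_1,\dots,G_k$ is connected.}
\end{center}
It holds at the start, when $R_i=B_i$. In each phase, we shift the indices cyclically so that $G_1$ is connected.

\begin{cl}\label{cl:valid}
There is a valid choice.
\end{cl}
\begin{proof}
Suppose not, and let $x\in C_1$. As the graphs have no isolated vertices, we can walk backwards from $x$ along one edge of each of $G_k,G_{k-1},\dots,G_3$, arriving at some $z\in C_3$. (For $k=2$, the walk is empty and $z=x$.) No neighbor of $x$ in $G_1$ is adjacent to $z$ in $G_2$, as it would complete the walk to a valid choice. By Lemma~\ref{lem:blocks}\ref{it:exch}, a single block $D_x$ of $R_2$ therefore contains $z$ and all neighbors of $x$ in $G_1$.

If $x,x'\in C_1$ have a common neighbor in $G_1$, then $D_x=D_{x'}$. Since $G_1$ is connected, all the blocks $D_x$ coincide. This block contains all of $C_2$ and a vertex of $C_3$. That vertex is isolated in $G_2$, a contradiction.
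\end{proof}

\begin{cl}\label{cl:keep}
If $|C_1|\ge2$, then there is a valid choice that preserves the invariant.
\end{cl}
\begin{proof}
Take a valid choice $(x_1,\dots,x_k)$, and let $C'_i=C_i-x_i$, $R'_i=R_i\sd\{x_i,x_{i+1}\}$ and $G'_i=G(R'_i,B_{i+1})$. We may assume that every $G'_i$ is disconnected. By Lemma~\ref{lem:graph}, two distinct blocks $D$ and $E$ of $R'_1$ cover $C'_1\cup C'_2$, and each of them meets both $C'_1$ and $C'_2$.

We first show that $x_t\notin D\cup E$ for some $t\in\{1,2\}$. Suppose not. As $R_1=R'_1\sd\{x_1,x_2\}$ is a basis, Lemma~\ref{lem:blocks}\ref{it:exch} shows that $D$ and $E$ each contain exactly one of $x_1$ and $x_2$. By Lemma~\ref{lem:blocks}\ref{it:half}, the sets $D\sd\{x_1,x_2\}$ and $E\sd\{x_1,x_2\}$ are blocks of $R_1$. They cover $C_1\cup C_2$, and each meets both $C_1$ and $C_2$. By Lemma~\ref{lem:graph}, this contradicts the connectivity of $G_1$.

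Next, we replace $x_t$ in our choice by some $y\in C'_t$. Among the sets $R'_i$, this affects only $R'_{t-1}$ and $R'_t$, each of which turns into its symmetric difference with $\{x_t,y\}$. One of these two sets is $R'_1$; call the other one $Q$. By Lemma~\ref{lem:graph}, two distinct blocks of $Q$ meet $C'_t$, so we can take $y$ from a block of $Q$ that avoids $x_t$. The block of $R'_1$ containing $y$ is $D$ or $E$, so it avoids $x_t$ too. By Lemma~\ref{lem:blocks}\ref{it:exch}, the new choice is valid.

Finally, we show that the new graph $G(R'_1\sd\{x_t,y\},B_2)$, whose classes are $C_t-y$ and $C'_{3-t}$, is connected. Say $y\in D$, and pick $z\in C'_t\cap E$. For any $w\in C'_{3-t}$, the one of $D$ and $E$ that contains $w$ contains exactly two of the four elements $x_t,y,z,w$. By Lemma~\ref{lem:blocks}\ref{it:half}, the $r$-element set $R'_1\sd\{x_t,y\}\sd\{z,w\}$ is a basis. Thus $z$ is adjacent to the whole opposite class. As no vertex is isolated, the graph is connected.
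\end{proof}

Using Claim~\ref{cl:keep} in the first $r-1$ phases and Claim~\ref{cl:valid} in the last one, we obtain orderings satisfying~\eqref{eq:star}.

\medskip
It remains to count oracle calls, where $M$ is again an arbitrary split matroid. By Claim~\ref{cl:start}, $M$ is a direct sum of elementary split matroids that each satisfy the invariant at the start; in a uniform summand, the exchange graphs are complete bipartite. These summands are the components of the union of the graphs $G(B_i,B_{i+1})$. Indeed, no edge joins two summands, and within a summand one of the graphs is connected and none has an isolated vertex. So $kr^2$ calls suffice to find the summands, and we treat them separately.

In each phase, the graphs $G_i$ are built with at most $kr^2$ calls, and a valid choice is found in them by graph search. Another $kr^2$ calls test whether it preserves the invariant. If it does not, then for each $t\in\{1,2\}$ we test one valid replacement of $x_t$, if there is any. One of these succeeds, because the last paragraph of the proof of Claim~\ref{cl:keep} applies to every valid replacement of an element $x_t\notin D\cup E$. There are $r$ phases altogether, so the algorithm runs in polynomial time and makes $O(kr^3)$ calls.
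\end{proof}

\section{Further remarks and open problems}
\label{sec:remarks}

\subsection{Comments on the invariant}

The correction in Claim~\ref{cl:keep} cannot be omitted, since an arbitrary valid choice may lead to a dead end.

\begin{ex}\label{ex:k4}
The graphic matroid of $K_4$ is an elementary split matroid whose hyperedges are the four triangles, each of value $2$. Let $B_1=\{34,13,24\}$ and $B_2=\{12,23,14\}$. The choice $(34,12)$ is valid in the first phase. After it, $G_1$ is the matching that joins $13$ to $23$ and $24$ to $14$, while $G_2$ is the matching that joins $13$ to $14$ and $24$ to $23$. They have no common edge, so the second position cannot be filled. Replacing $12$ by $23$ restores the invariant and leads to the cyclic ordering $(34,13,24,23,14,12)$.
\end{ex}

\subsection{Sequences of matroids}

Claim~\ref{cl:start} is the only step that compares hyperedges belonging to different pairs of consecutive bases. Each pair may therefore have a matroid of its own, as long as the invariant holds at the start.

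\begin{thm}\label{thm:several}
Let $k\ge2$, and let $B_1,\dots,B_k$ be pairwise disjoint sets of size $r\ge1$. For $i\in[k]$, let $M_i$ be an elementary split matroid in which $B_i$ and $B_{i+1}$ are bases. Suppose that $G(B_i,B_{i+1})$, taken in $M_i$, is connected for some $i$. Then the sets $B_i$ can be ordered so that, for all $i\in[k]$ and $j\in[r]$, condition~\eqref{eq:star} holds in $M_i$.
\end{thm}
\begin{proof}
Take the graph $G_i$ and the blocks of $R_i$ in the matroid $M_i$. The proofs of Claims~\ref{cl:valid} and~\ref{cl:keep} apply without change.
\end{proof}

The connectivity assumption cannot be dropped. Let $B_1=\{a,a'\}$ and $B_2=\{b,b'\}$. Let $M_1$ be the rank-$2$ matroid with parallel classes $\{a,b\}$ and $\{a',b'\}$, and let $M_2$ be the one with parallel classes $\{a,b'\}$ and $\{a',b\}$. This is the dead end of Example~\ref{ex:k4}.

Theorem~\ref{thm:several} verifies Conjecture~\ref{conj:bjm} for any matroid whose restrictions to the sets $B_i\cup B_{i+1}$ are elementary split, provided that one of the graphs $G(B_i,B_{i+1})$ is connected. We do not know whether a similar invariant can prove Conjecture~\ref{conj:kum} for split matroids when $r$ does not divide $|S|$.

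\end{document}
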